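\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Curvature and local inequalities from a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Ivanisvili and Volberg, Duggal, Malliaris, Melbourne and Roberto characterized the Bakry-\'Emery condition by local inequalities attached to a function $M$ of two variables. We give a short, self-contained proof of their theorem. Both implications are read off from one explicit test function, which imitates the signed distance to a level set and whose $\Gamma_2$ is computed from the product rule. The self-improved $\Gamma_2$ inequality is no longer an input, and the converse becomes a computation in one variable. The same function removes a term in $M_{yy}$ that the original argument leaves untreated.
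\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bakry and \'Emery \cite{BE}, differentiation along a Markov semi-group has been the standard way of turning a curvature bound into a functional inequality. Its reach extends from the Poincar\'e and log-Sobolev inequalities to Gaussian isoperimetry \cite{BL}, and the books \cite{ane,BGL} describe it in detail. Ivanisvili and Volberg \cite{IV} showed, on $\mathbb{R}^n$, that many of these inequalities come from one matrix condition on a function of two variables. Duggal, Malliaris, Melbourne and Roberto \cite{DMMR} carried this condition over to Markov triples and added a converse. The purpose of this note is to give a simpler proof of their main result, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{DMMR}}] \label{thm:intro}
Consider a Markov triple $(E,\mu,\Gamma)$, a number $\rho\in\mathbb{R}$ and an interval $I$. Let $M$ be continuous on $I\times[0,\infty)$ and $\mathcal{C}^2$ on $I\times(0,\infty)$. Suppose that, on the latter set, $M_y\geq0$, $M_y\not\equiv0$, and
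$$
A=\begin{pmatrix} M_{xx}+2M_y & M_{xy}\\ M_{xy} & M_{yy}+\frac{M_y}{2y}\end{pmatrix}
$$
is positive semi-definite. Put $g_\alpha(t)=\frac{1-e^{-2\rho t}}{\rho}+\alpha e^{-2\rho t}$, to be read as $2t+\alpha$ if $\rho=0$. The two properties below are then equivalent.\\
$(i)$ Every $f\in\mathcal{A}$ satisfies $\Gamma_2(f)\geq\rho\Gamma(f)$.\\
$(ii)$ For all $t,\alpha\geq0$, every $f\in\mathcal{A}$ with values in $I$ satisfies
\begin{equation}\label{eq:local}
M\big(P_tf,\alpha\Gamma(P_tf)\big)\leq P_tM\big(f,g_\alpha(t)\Gamma(f)\big).
\end{equation}
\end{thm}

The notation and conventions are recalled in Section \ref{sec:calculus}. We do not ask $M$ to be smooth at $y=0$, so that $M=\sqrt{y}$ is covered as well.

Each implication contains one real difficulty. For $(i)\Rightarrow(ii)$, the proof in \cite{DMMR} quotes Bakry's theorem \cite{bakry} that $(i)$ improves itself to
\begin{equation}\label{eq:bakry}
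\Gamma(\Gamma(f))\leq4\Gamma(f)\big(\Gamma_2(f)-\rho\Gamma(f)\big).
\end{equation}
This is usually derived from the change of variables formula for $\Gamma_2$ in several variables, by bounding Hessians through an optimization over quadratic perturbations (see \cite{savare,sturm}). For $(ii)\Rightarrow(i)$, differentiating \eqref{eq:local} at $t=0$ and rescaling gives only
\begin{equation}\label{eq:weak}
\Gamma_2(f)-\rho\Gamma(f)\geq-C\,\frac{\Gamma(\Gamma(f))}{\Gamma(f)},
\end{equation}
with $C>0$ when $M_{yy}>0$. The right-hand side is dropped in \cite{DMMR}, as we explain in Section \ref{sec:second}. Passing from \eqref{eq:weak} to $(i)$ is the subject of a paper of Han \cite{han}, who does it on metric measure spaces by iterating Bakry's argument and taking a limit. A complete proof along these lines thus needs two self-improvement arguments, one for each direction.

We replace both by a formula. If $u(p)=0$ and $\Gamma(u)(p)=1$ at some point $p$, set
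$$
v=u\exp\Big(cu+\frac{1-\Gamma(u)}{2}\Big),\qquad c=\frac14\,\Gamma(u,\Gamma(u))(p).
$$
A few lines of calculus show that, at $p$,
$$
\Gamma(v)=1,\qquad\Gamma(\Gamma(v))=0,\qquad\Gamma_2(v)\leq\Gamma_2(u)-\tfrac14\Gamma(\Gamma(u)).
$$
Applying $(i)$ to $v$ gives \eqref{eq:bakry} for $u$. Applying \eqref{eq:weak} to $v$ gives $(i)$ for $u$. No change of variables formula for $\Gamma_2$, no Hessian, no optimization and no iteration is needed.

Several ingredients are borrowed. The interpolation along the semi-group and the rescaling $f=x_o+\varepsilon v$ are those of \cite{DMMR}, and the former goes back to \cite{BL,IV}. The idea of perturbing a function at second order at one point is Bakry's. The closest construction that we know is in the proof of \cite[Theorem 4.1]{sturm}, where Sturm cancels the Hessian along an orthonormal family by means of the general change of variables formula. Our contribution is the explicit function $v$, the direct computation of $\Gamma_2(v)$, and its use in both directions.

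The rest of the note is arranged as follows. Section \ref{sec:calculus} fixes the framework. Section \ref{sec:main} contains the whole proof, for a slightly more precise statement. In Section \ref{sec:second} we compare the converse with the original argument and apply it to gradient bounds.

\section{The underlying calculus}\label{sec:calculus}

We begin with a Euclidean picture, which serves only as motivation. For $L=\Delta-\nabla V\cdot\nabla$ on $\mathbb{R}^n$ one has $\Gamma(u)=|\nabla u|^2$ and
$$
\Gamma_2(u)=\|\Hess u\|_2^2+\nabla u\cdot(\Hess V)\nabla u,\qquad\Gamma(\Gamma(u))=4|(\Hess u)\nabla u|^2.
$$
Suppose that $\nabla u(p)$ is the first basis vector. Replacing $u$ by the signed distance to its level set through $p$ keeps the gradient at $p$ and erases the first row and column of the Hessian. This makes $\Gamma(\Gamma(u))$ vanish at $p$, and lowers $\Gamma_2(u)$ by at least a quarter of it. The function $v$ above is a corrected form of the familiar approximation $u/|\nabla u|$ of that distance, and it makes sense in any Markov triple.

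\subsection{Markov triple}

The framework is that of \cite[Section 2.1]{DMMR}, which follows \cite{BGL}. The algebra $\mathcal{A}$ consists of bounded functions on $E$. It contains the constants, and is stable under composition with smooth functions, under the generator $L$ and under the carr\'e du champ $\Gamma$. As in \cite{DMMR}, relations between its elements hold pointwise. The map $\Gamma$ is symmetric and bilinear with $\Gamma(f)\coloneqq\Gamma(f,f)\geq0$, so it obeys the Cauchy-Schwarz inequality at each point. For smooth $\Psi=\Psi(f_1,\dots,f_k)$ the chain rules
\begin{equation}\label{eq:chain}
\Gamma(\Psi,g)=\sum_i\partial_i\Psi\,\Gamma(f_i,g),\qquad
L\Psi=\sum_i\partial_i\Psi\,Lf_i+\sum_{i,j}\partial^2_{ij}\Psi\,\Gamma(f_i,f_j)
\end{equation}
hold. In particular $L(fg)=fLg+gLf+2\Gamma(f,g)$. The semi-group $(P_t)_{t\geq0}$ generated by $L$ preserves positivity and satisfies $P_t1=1$.

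Two conventions, implicit in \cite{DMMR}, should be spelled out. First, a function \emph{with values in $I$} takes its values in a compact subinterval of $I$, so that both sides of \eqref{eq:local} are defined. This is automatic if $I$ is closed. Second, $\mathcal{A}$ is stable under $P_t$ and one may differentiate along the flow. To be definite, expressions built from $P_tf$ by means of $L$ and $\Gamma$ are $\mathcal{C}^1$ in $t$ for the uniform norm, and are differentiated by the product rule from $\partial_tP_tf=LP_tf=P_tLf$.

Write $D=\partial_s+L$. Let $u,z$ be such expressions, depending on a time $s$, and let $\Phi$ be $\mathcal{C}^2$ on a compact rectangle containing the values of $(u,z)$. Then
\begin{equation}\label{eq:flow}
\frac{d}{ds}P_s\Phi(u,z)=P_s\Big[\Phi_xDu+\Phi_yDz+\Phi_{xx}\Gamma(u)+2\Phi_{xy}\Gamma(u,z)+\Phi_{yy}\Gamma(z)\Big].
\end{equation}
Indeed, for a polynomial $\Phi$ the left-hand side is $P_sD\Phi(u,z)$ and \eqref{eq:chain} applies. The general case follows by approximating $\Phi$ by polynomials in the $\mathcal{C}^2$ norm of the rectangle.

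\subsection{Bakry-\'Emery condition}

The symmetric bilinear map $\Gamma_2$ is defined by
$$
2\Gamma_2(f,g)=L\Gamma(f,g)-\Gamma(f,Lg)-\Gamma(Lf,g),
$$
and $\Gamma_2(f)=\Gamma_2(f,f)$. We abbreviate
$$
R(f)\coloneqq\Gamma_2(f)-\rho\Gamma(f),
$$
so that the Bakry-\'Emery condition $(i)$ reads $R\geq0$. For $u=P_{t-s}f$ the definitions give
\begin{equation}\label{eq:D}
Du=0,\qquad D\Gamma(u)=2\Gamma_2(u).
\end{equation}

\section{One test function as the hinge of the equivalence}\label{sec:main}

In this section we prove Theorem \ref{thm:intro} in the refined form of \cite[Theorem 3.1]{DMMR}, where each implication keeps only the hypotheses that it uses.

\subsection{Local inequalities}

\begin{thm}\label{thm:main}
Let $M$ be continuous on $I\times[0,\infty)$ and $\mathcal{C}^2$ on $I\times(0,\infty)$.\\
$(i)$ Suppose that $R\geq0$, that $M_y\geq0$ and that $A$ is positive semi-definite. Then, for $t,\alpha\geq0$ and $f\in\mathcal{A}$ with values in $I$,
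$$
H(s)=P_sM\big(P_{t-s}f,g_\alpha(s)\Gamma(P_{t-s}f)\big)
$$
is non-decreasing on $[0,t]$. The inequality $H(0)\leq H(t)$ is \eqref{eq:local}.\\
$(ii)$ Suppose that $M_y>0$ at some point, and that there are $t_o>0$ and $\alpha_o\geq0$ such that \eqref{eq:local} holds for all $t\in[0,t_o]$, all $\alpha\geq\alpha_o$ and all $f\in\mathcal{A}$ with values in $I$. Then $R\geq0$.
\end{thm}

Both parts rest on the next lemma, which involves neither $M$ nor any curvature assumption.

\begin{lem}\label{lem:test}
Let $u\in\mathcal{A}$ and $p\in E$.\\
$(a)$ If $\Gamma(u)(p)=1$, there exists $v\in\mathcal{A}$ such that, at $p$,
$$
\Gamma(v)=1,\qquad\Gamma(\Gamma(v))=0,\qquad\Gamma_2(v)\leq\Gamma_2(u)-\tfrac14\Gamma(\Gamma(u)).
$$
$(b)$ If $\Gamma(u)(p)=0$, then $\Gamma(\Gamma(u))(p)=0$ and $\Gamma_2(u)(p)\geq0$.
\end{lem}

We deduce the theorem first, and prove the lemma in Section \ref{sec:test}.

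\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$ Every $u\in\mathcal{A}$ satisfies
\begin{equation}\label{eq:kato}
\Gamma(\Gamma(u))\leq4\Gamma(u)R(u).
\end{equation}
Where $\Gamma(u)=0$ this is Lemma \ref{lem:test}$(b)$. At any other point we may assume $\Gamma(u)=1$ by homogeneity, and there $0\leq R(v)\leq R(u)-\frac14\Gamma(\Gamma(u))$ by Lemma \ref{lem:test}$(a)$.

Now fix $\delta>0$ and set $g=g_\alpha(s)\geq0$, $u=P_{t-s}f$ and $z=\delta+g\Gamma(u)$. The pair $(u,z)$ stays in a compact rectangle of $I\times(0,\infty)$. Since $g'=2-2\rho g$, \eqref{eq:D} gives $Du=0$ and $Dz=2\Gamma(u)+2gR(u)$. Hence \eqref{eq:flow} reads
\begin{equation}\label{eq:derivative}
\frac{d}{ds}P_sM(u,z)=P_s\Big[\tr(AG)+\frac{M_y}{2z}\big(4gzR(u)-\Gamma(z)\big)\Big],
\qquad G=\begin{pmatrix}\Gamma(u)&\Gamma(u,z)\\ \Gamma(u,z)&\Gamma(z)\end{pmatrix},
\end{equation}
with $A$ and $M_y$ evaluated at $(u,z)$. The trace is non-negative because $A$ and the Gram matrix $G$ are positive semi-definite. The other term is non-negative because, by \eqref{eq:kato},
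$$
\Gamma(z)=g^2\Gamma(\Gamma(u))\leq4g^2\Gamma(u)R(u)\leq4gzR(u).
$$
So $P_sM(u,z)$ is non-decreasing in $s$, and it tends to $H(s)$ as $\delta\to0$.

\medskip

$(ii)$ By continuity, $M_y(x_o,y_o)>0$ for some $x_o$ interior to $I$ and some $y_o>0$. Put $\varphi(y)=M(x_o,y_oy)$, so that $\varphi'(1)>0$. Given $v\in\mathcal{A}$, apply \eqref{eq:local} with $f=x_o+\varepsilon v$ and $\alpha=y_o/\varepsilon^2$, and let $\varepsilon\to0$. Since $\varepsilon^2g_\alpha(t)\to y_oe^{-2\rho t}$ and $M$ is uniformly continuous on compact sets,
\begin{equation}\label{eq:one}
\varphi\big(\Gamma(P_tv)\big)\leq P_t\varphi\big(e^{-2\rho t}\Gamma(v)\big),\qquad v\in\mathcal{A},\quad t\in[0,t_o].
\end{equation}

Fix $u\in\mathcal{A}$ and $p\in E$. If $\Gamma(u)(p)=0$, then $R(u)(p)\geq0$ by Lemma \ref{lem:test}$(b)$. Otherwise normalize $\Gamma(u)(p)=1$ and take $v$ from Lemma \ref{lem:test}$(a)$. The values of $e^{-2\rho t}\Gamma(v)$, $t\in[0,t_o]$, lie in a compact subinterval of $[0,\infty)$. On that interval, for $C$ large enough,
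$$
\varphi(y)\leq Q(y)\coloneqq\varphi(1)+\varphi'(1)(y-1)+C(y-1)^2 .
$$
We may therefore replace $\varphi$ by $Q$ on the right of \eqref{eq:one}. At the point $p$ both sides equal $\varphi(1)$ when $t=0$, so their derivatives at $t=0$ are ordered. By \eqref{eq:flow}, this means that, at $p$,
$$
2\varphi'(1)\Gamma(v,Lv)\leq\varphi'(1)\big(L\Gamma(v)-2\rho\Gamma(v)\big)+2C\,\Gamma(\Gamma(v)).
$$
The last term vanishes, which leaves $R(v)(p)\geq0$. Finally $R(u)(p)\geq R(v)(p)$ by Lemma \ref{lem:test}$(a)$.
\end{proof}

\subsection{The test function}\label{sec:test}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Write $h=\Gamma(u)$.

$(a)$ Let $a,b\in\mathcal{A}$ vanish at $p$. The product rules give, at $p$,
\begin{align*}
L\Gamma(a,ab)&=L\big(a\Gamma(a,b)+b\Gamma(a)\big)=\Gamma(a,b)La+\Gamma(a)Lb+2\Gamma(a,\Gamma(a,b))+2\Gamma(b,\Gamma(a)),\\
\Gamma(a,L(ab))&=\Gamma\big(a,bLa+aLb+2\Gamma(a,b)\big)=\Gamma(a,b)La+\Gamma(a)Lb+2\Gamma(a,\Gamma(a,b)),
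\end{align*}
and $\Gamma(La,ab)=0$. Subtracting, we obtain
\begin{equation}\label{eq:product}
\Gamma_2(a,ab)=\Gamma(b,\Gamma(a))\qquad\text{at }p.
\end{equation}

After adding a constant to $u$ we may assume $u(p)=0$. Define
$$
c=\tfrac14\Gamma(u,h)(p),\qquad w=cu+\tfrac12(1-h),\qquad v=ue^w .
$$
At $p$ we have $u=v=w=0$, $h=1$ and $\Gamma(u,w)=c-2c=-c$. On all of $E$,
$$
\Gamma(v)=e^{2w}\big(h+2u\Gamma(u,w)+u^2\Gamma(w)\big).
$$
Thus $\Gamma(v)(p)=1$ and, for every $k\in\mathcal{A}$,
\begin{equation}\label{eq:flat}
\Gamma(k,\Gamma(v))=\Gamma(k,2w+h-2cu)=\Gamma(k,1)=0\qquad\text{at }p.
\end{equation}
The choice $k=\Gamma(v)$ gives $\Gamma(\Gamma(v))(p)=0$.

Next, the difference $v-u$ can be written both as $u(e^w-1)$ and as $v(1-e^{-w})$. By bilinearity, two uses of \eqref{eq:product} and the chain rule, at $p$,
\begin{align*}
\Gamma_2(v)-\Gamma_2(u)&=\Gamma_2\big(u,u(e^w-1)\big)+\Gamma_2\big(v,v(1-e^{-w})\big)\\
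&=\Gamma(w,h)+\Gamma(w,\Gamma(v)).
\end{align*}
The second term is zero by \eqref{eq:flat}. The first equals $\frac14\Gamma(u,h)^2-\frac12\Gamma(h)$, which is at most $-\frac14\Gamma(h)$ by the Cauchy-Schwarz inequality and $\Gamma(u)(p)=1$.

\medskip

$(b)$ For $\lambda\in\mathbb{R}$, the function $k=he^{-\lambda h}$ is non-negative and vanishes at $p$. Hence
$$
0\leq\lim_{t\downarrow0}\frac{P_tk(p)}{t}=Lk(p)=Lh(p)-2\lambda\Gamma(h)(p).
$$
As $\lambda$ is arbitrary, $\Gamma(h)(p)=0$ and $Lh(p)\geq0$. Moreover $\Gamma(u,Lu)(p)=0$ by the Cauchy-Schwarz inequality, so $\Gamma_2(u)(p)=\frac12Lh(p)\geq0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:intro}.

\begin{rem}
The argument also proves the reverse statement \cite[Theorem 3.3]{DMMR}. There the entry $M_{xx}+2M_y$ of $A$ becomes $M_{xx}-2M_y$, and \eqref{eq:local} becomes
$$
M\big(P_tf,\tilde g_\alpha(t)\Gamma(P_tf)\big)\leq P_tM\big(f,\alpha\Gamma(f)\big),\qquad\tilde g_\alpha(t)=\frac{e^{2\rho t}-1}{\rho}+\alpha e^{2\rho t}.
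$$
In part $(i)$ take $g=\tilde g_\alpha(t-s)$. Then $g'=-2-2\rho g$, so \eqref{eq:derivative} holds with the new matrix. In part $(ii)$ the rescaling gives $\varphi(e^{2\rho t}\Gamma(P_tv))\leq P_t\varphi(\Gamma(v))$, which is \eqref{eq:one} once $v$ is replaced by $e^{-\rho t}v$.
\end{rem}

\section{A second look at the converse}\label{sec:second}

Let us explain why a special test function is needed in part $(ii)$. Suppose that $M$ is $\mathcal{C}^2$ up to $y=0$, and differentiate \eqref{eq:one} at $t=0$ for an arbitrary function $u$ with $\Gamma(u)(p)=1$. The outcome is
\begin{equation}\label{eq:residual}
M_y(x_o,y_o)\,R(u)+\frac{y_o}{2}M_{yy}(x_o,y_o)\,\Gamma(\Gamma(u))\geq0\qquad\text{at }p,
\end{equation}
which is \eqref{eq:weak}. In the proof of \cite[Theorem 3.1]{DMMR}, the second term enters a remainder as $\frac{\alpha}{2}\varepsilon^4M_{yy}\Gamma(\Gamma(u))$. That remainder is divided by $\varepsilon^2$ and then discarded in the limit. However, $\alpha\varepsilon^2$ is held fixed, so this term does not tend to zero.

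The omission is harmless if $M_{yy}\leq0$ at the chosen point, as happens for the Poincar\'e, log-Sobolev, Beckner and Bobkov inequalities. The hypotheses of Theorem \ref{thm:intro} do not guarantee such a point. For $M=y^2$ the matrix $A$ is diagonal with entries $4y$ and $3$, and \eqref{eq:residual} says only that $R(u)\geq-\frac12\Gamma(\Gamma(u))$, whatever $(x_o,y_o)$ is. Lemma \ref{lem:test} removes the term, so the theorem holds as stated.

\begin{ex}[Gradient bounds]
For $q\geq1$ take $M(x,y)=y^{q/2}$. The matrix $A$ is diagonal, with non-negative entries $qy^{q/2-1}$ and $\frac14q(q-1)y^{q/2-2}$. Since $g_\alpha(t)/\alpha$ decreases to $e^{-2\rho t}$ as $\alpha\to\infty$, Theorem \ref{thm:intro} says that $\Gamma_2\geq\rho\Gamma$ is equivalent to
$$
\Gamma(P_tf)^{q/2}\leq e^{-q\rho t}P_t\big(\Gamma(f)^{q/2}\big),\qquad f\in\mathcal{A},\quad t\geq0.
$$
For $q=1$ this is Bakry's strong gradient bound \cite{bakry}. For $q>2$ it is the counterpart, in a Markov triple, of the results of von Renesse and Sturm \cite{vRS} on manifolds and of Han \cite{han} on metric measure spaces. Any proof of Theorem \ref{thm:intro} therefore has to establish both self-improvement phenomena, and here both come from Lemma \ref{lem:test}.
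\end{ex}

\end{document}
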